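# Entanglement Entropy of Two-dimensional Neural-network and Transverse-field Ising States in Subexponential Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shi, Sun and Zeng estimate the von Neumann entanglement entropy (EE) of a neural-network state from a sampled matrix of amplitudes. When the EE is proportional to the length $L$ of the cut, this matrix must be exponentially large in $L$. We give a deterministic classical method that computes the EE of an $L\times L$ lattice to additive error $\varepsilon$ in time $\exp[(L/\varepsilon)^{1/3+o(1)}]$. It applies to restricted Boltzmann machine (RBM) states with small, exponentially decaying weights. It also applies to the exact ground state of the transverse-field Ising model (TFIM) at sufficiently strong or sufficiently weak field. The method combines patches of length $\ell$ along the cut. We prove that its error is at most $L^{1+o(1)}/\ell^3$, and that the power 3 is optimal over weakly coupled states.

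## I. Introduction

The state space of $N$ spins has dimension $2^N$, and each numerical method avoids this growth only for certain questions. The density matrix renormalization group pays a cost exponential in the entanglement across a cut. Monte Carlo sampling gives local observables and, with replicas, integer Rényi entropies [1]. The von Neumann entropy $S_A=-\mathrm{tr}\,\rho_A\ln\rho_A$ is harder, because it involves the logarithm of the whole reduced state.

Carleo and Troyer [2] represented many-body wave functions by RBMs. Shi, Sun and Zeng [3] trained such states for the TFIM and proposed a direct estimate of $S_A$, without an error bound. They sample $q$ configurations, recombine the two halves into a matrix of amplitudes, and take its singular values. This matrix has rank at most $q$, so accuracy $\varepsilon$ requires $q\ge e^{S_A-\varepsilon}$. Every method that lists the Schmidt values meets the same barrier.

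A recent review [4] still describes the von Neumann EE of neural-network states as not efficiently computable beyond exact diagonalization. Linked-cluster expansions give useful numerical values [5], but we know of no proved convergence rate for them. For weakly interacting spins, energies and correlations take polynomial time [6]. Even there, we know of no earlier classical algorithm that obtains $S_A$ to fixed additive error in time $\exp(L^a)$ with $a<1$.

In this work we reach $a=1/3+o(1)$. We use the entropy chain rule, as in the Markov entropy decomposition of Poulin and Hastings [7]. Its error is a sum of conditional mutual informations (CMI). For states generated by a chain of channels, the CMI is known to decay exponentially under bistochasticity or full-rank conditions [8,9]. Such decay fails in general: Newsom and Levin [10] found finite-depth examples with algebraic decay. Our main task is therefore to prove the correct power law, uniformly in the system size.

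Section II introduces the states. Section III gives the method and the main theorems. Section IV bounds the CMI of a one-dimensional chain. Section V applies the bound to the lattice and shows that the exponent is optimal. Section VI discusses the limits of the result.

## II. Neural-network quantum state and transverse-field Ising model at weak coupling

Let $A$ be the rows above a horizontal cut of the $L\times L$ square lattice, and let $B$ be the rest. Distances are in the maximum norm, and $\Box_{x,r}$ is the box of sites within distance $r$ of $x$. The letters $C,c$ denote positive constants independent of $L$, and $L$ is large. An error is *negligible* if it is smaller than every inverse power of $L$. By Fannes' inequality, negligible errors in trace norm cause negligible errors in entropy.

The RBM wave function is

$$\Psi(s)=e^{\sum_i a_is_i}\prod_j2\cosh\Big(b_j+\sum_iW_{ij}s_i\Big).\tag{1}$$

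Hidden unit $j$ is attached to a site $y_j$, with at most $\alpha$ units per site. The parameters are real and satisfy

$$|a_i|\le\gamma,\qquad |W_{ij}|\le\gamma e^{-\mu|i-y_j|}.\tag{2}$$

Here $\alpha$ and $\mu>0$ are fixed. The biases $b_j$ are arbitrary, and no translation invariance is assumed.

The TFIM is $H=-\sum_{\langle ij\rangle}\sigma^z_i\sigma^z_j-h\sum_i\sigma^x_i$. We also consider the general weakly interacting Hamiltonian

$$H=\sum_i\big(1-|0\rangle\langle0|_i\big)+V,\qquad V=\sum_{x,r}V_{x,r},\qquad\|V_{x,r}\|\le\gamma e^{-\mu r},\tag{3}$$

where $V_{x,r}$ acts in $\Box_{x,r}$.

A *$(\gamma,\mu)$-flow* is the time-one unitary $U$ generated by Hermitian terms $D_{x,r}(s)$ that act in $\Box_{x,r}$ and satisfy

$$\|D_{x,r}(s)\|\le\gamma e^{-\mu r^{2/3}}.$$

A state is *weak* if such a flow produces it from a product state with $\gamma\le\gamma_0$. The constant $\gamma_0=\gamma_0(\mu)>0$ is fixed in Section V.

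**Lemma 1.** For small enough $\gamma$, the RBM state (1), (2) and the ground state of (3) are weak. So is the TFIM ground state for large enough $h$. For small enough $h>0$, the TFIM ground state is $(\psi_\uparrow+\psi_\downarrow)/\sqrt2$, where $\psi_\uparrow=U|{\uparrow\cdots\uparrow}\rangle$ is weak and $\psi_\downarrow$ is its global spin flip.

*Proof.* Let $H(s)$ be (3) with $V$ replaced by $sV$. For small $\gamma$ and $0\le s\le1$, it has a unique ground state and a gap of at least $1/2$ [11, Theorem 1]. By quasi-adiabatic continuation [12, Section 2], this ground state is transported by the generator

$$D(s)=\int\mathcal W(t)\,e^{itH(s)}Ve^{-itH(s)}\,dt,\tag{4}$$

where $\mathcal W$ is an explicit real function with $|\mathcal W(t)|\le Ce^{-|t|^{3/4}}$.

Evolve $V_{x,r}$ with only the terms of $H(s)$ inside $\Box_{x,r'}$. The Lieb–Robinson bound [13] limits the resulting error to $C(1+r)^2\|V_{x,r}\|\min(1,e^{C|t|-c(r'-r)})$. Telescoping over $r'$ shows that (4) generates a $(C\gamma,1)$-flow. Each of its terms is computable from the Hamiltonian inside its box.

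The TFIM at large $h$ has the form (3) after a shift and division by $2h$.

For the RBM, let $s^i$ be $s$ with spin $i$ flipped, and put $g_i(s)=\ln[\Psi(s^i)/\Psi(s)]$. The Hamiltonian $\frac12\sum_i(e^{g_i}-\sigma_i^x)$ annihilates the positive vector $\Psi$. By Perron–Frobenius, $\Psi$ is its ground state. The first two derivatives of $\ln\cosh$ are bounded by 1. Hence $|g_i|\le C\gamma$, and flipping a spin $k\ne i$ changes $g_i$ by at most

$$4\sum_j|W_{ij}W_{kj}|\le C\gamma^2e^{-\mu|i-k|/2}.$$

Freezing the spins outside $\Box_{i,r}$ and telescoping over $r$ gives the form (3).

For the TFIM at small $h$, use Wegner's edge variables $\tau^z_{ij}=\sigma^z_i\sigma^z_j$. The flip-even sector is equivalent to

$$-\sum_e\tau_e^z-h\sum_i\prod_{e\ni i}\tau^x_e,$$

restricted by $\prod\tau_e^z=1$ around every cycle. Without the restriction, this is a rescaled Hamiltonian of the form (3). The cycle products are conserved, so its unique ground state obeys the restriction by continuity in $h$. The even sector is therefore gapped.

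Now use (4) in the original spins, with $V=-h\sum_i\sigma^x_i$. The flow commutes with the spin flip. It maps the even combination of the two polarized states to the even ground state, which is the true ground state by Perron–Frobenius. ∎

The periodic boundary conditions of [3] are also covered. Fold the torus once in each direction so that its two cuts coincide. This gives a rectangle with at most four spins per site and does not increase distances. The arguments below apply to this rectangle without change.

Throughout, set $w=\lceil\ln^2L\rceil$. To *truncate* a flow means to drop its terms with $2r+1>w$. This changes the unitary by at most $CL^2e^{-cw^{2/3}}$, which is negligible. We also need an interaction-picture splitting of the kind used by Osborne [14].

**Lemma 2.** Let $U$ be a $(\gamma,\mu)$-flow with $\gamma\le1$, and partition the sites into regions. Let $U_0$ be generated by the terms whose box lies in one region. Then $U=U_0U'=U''U_0$, where $U'$ and $U''$ are $(C\gamma,c)$-flows. Each of their boxes contains the box of a term omitted from $U_0$.

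*Proof.* The generator of $U'$ consists of the omitted terms conjugated by $U_0(s)^\dagger$. For $U''$, conjugate by $U_0(1)U_0(s)^\dagger$ instead. By the Lieb–Robinson bound for time-dependent interactions [13], a conjugated $D_{x,r}$ differs from its normalized partial trace onto $\Box_{x,r'}$ by at most

$$C(1+r)^2\|D_{x,r}\|e^{-c(r'-r)^{2/3}}.$$

Telescope over $r'\ge r$. ∎

Apply this to the $w$-neighborhood of a set $X$ and its complement. After truncation, $U''$ acts neither on $X$ nor on sites farther than $2w$ from $X$. For a weak state, two facts follow up to negligible errors:

- **Locality.** The state $\rho_X$ is obtained by running the flow only in the $w$-neighborhood of $X$.
- **Clustering.** If $\mathrm{dist}(X,Y)>2w$, then $\rho_{XY}=\rho_X\otimes\rho_Y$.

## III. Patch method for the EE

Write $I(X:Y)=S(X)+S(Y)-S(XY)$ and $I(X:Y|Z)=I(X:YZ)-I(X:Z)$. For a weak state, the method has three steps.

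- **Step 1.** Let $T^+$ be the $2w$ rows of $A$ nearest the cut, and $T^-$ the $2w$ nearest rows of $B$. Take all rows if there are fewer.
- **Step 2.** Divide both strips into consecutive patches $T^\pm_1,T^\pm_2,\dots$ of $\ell$ columns. The last may be shorter, and $T_0^\pm=\emptyset$. Use locality to compute the state of $T^+_{k-1}T^+_kT^-_{k-1}T^-_k$ for each $k$.
- **Step 3.** Diagonalize these states and their marginals, and return

$$S_\ell=\frac12\sum_{k\ge1}\Big[I(T^+_{k-1}T^+_k:T^-_{k-1}T^-_k)-I(T^+_{k-1}:T^-_{k-1})\Big].\tag{5}$$

For the TFIM at small $h$, apply these steps to $\psi_\uparrow$ and add $\ln2$.

**Theorem 1.** For every weak state and $100w\le\ell\le L$,

$$|S_\ell-S_A|\le e^{C(\ln\ln L)^2}\,\frac{L}{\ell^3}.\tag{6}$$

Conversely, for every $\gamma>0$ there are states produced by $(\gamma,1)$-flows with $S_\ell-S_A\ge c_\gamma L/\ell^3$ whenever $100w\le\ell\le L/10$.

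**Theorem 2.** There are constants $h_0$ and $\gamma_1(\alpha,\mu)>0$ such that, for $1/L\le\varepsilon\le1$, a deterministic classical algorithm computes $S_A$ to additive error $\varepsilon$ in time

$$\exp\big[(L/\varepsilon)^{1/3+o(1)}\big]$$

for each of the following states:

1. the TFIM ground state with $h\ge h_0$ or $0<h\le1/h_0$;
2. the RBM state (1), (2) with $\gamma\le\gamma_1$;
3. the ground state of (3) with $\gamma\le\gamma_1$.

The error refers to the total entropy of the cut. There are about $L/\ell$ junctions between patches, so we must show that each contributes about $\ell^{-2}$.

## IV. Conditional mutual information of a weakly coupled chain

A *chain* is a sequence of finite-dimensional channels $\mathcal N_j:Q_{j-1}\to O_jQ_j$, for $j=1,\dots,n$. We call $O_j$ an output and $Q_j$ a memory. We require $\ln\dim Q_j\le\Gamma$, where $\Gamma\ge1$, and two further properties.

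**(a)** The channel $\mathrm{tr}_{O_j}\mathcal N_j$ sends all states to the same state.

**(b)** For every Hermitian $Z$ on $Q_{j-1}$ and any ancilla,

$$\|\mathcal N_jZ\|_1\le\|\mathrm{tr}_{Q_j}\mathcal N_jZ\|_1+\tfrac12\|Z\|_1 .$$

Let $\eta(n)$ be the supremum of $I(R:Q_n|O_1\cdots O_n)$ over all such chains, all reference systems $R$, and all input states on $RQ_0$. The constants in this section are absolute.

**Theorem 3.** For $n\ge16$, we have $\eta(n)\le(\Gamma\ln n)^{C\ln\ln n}/n^2$.

We first reduce the CMI to a least-squares error and prove decay like $1/n$. We then show that increasing the length by a factor $b$ gains a factor $b^2$, up to logarithms.

Write $\rho(X)=\mathrm{tr}\,\rho X$, $|X|^2=X^\dagger X$ and $X\circ Y=(XY+YX)/2$. The fidelity is $F(\rho,\sigma)=\|\rho^{1/2}\sigma^{1/2}\|_1$.

### A. Reduction to least squares

**Lemma 3.** Let $0\le\rho\le\lambda\sigma$ and $J(X)=\rho(|1-X|^2)+\sigma(XX^\dagger)$. There is a minimizer $\hat X$ with $\hat X\rho+\sigma\hat X=\rho$ and

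$$\|\hat X\|\le\frac{\lambda^a}{4a}\quad(0<a\le\tfrac12),\qquad(1-\hat X)\rho(1-\hat X)^\dagger\le\frac\sigma4.\tag{7}$$

Moreover,

$$J(X)-J(\hat X)=\rho(|X-\hat X|^2)+\sigma(|X^\dagger-\hat X^\dagger|^2).\tag{8}$$

*Proof.* Equation (8) follows from $\hat X\rho+\sigma\hat X=\rho$ by expanding the squares.

For invertible $\rho$, let $\Delta Z=\sigma Z\rho^{-1}$. The Mellin formula for $1/(1+x)$ gives

$$\hat X=(1+\Delta)^{-1}1=\int_{-\infty}^{\infty}\frac{\sigma^{-z}\rho^{z}}{2\sin\pi z}\,ds,\qquad z=a+is.$$

Operator monotonicity gives $\|\sigma^{-z}\rho^z\|\le\lambda^a$, and $|\sin\pi z|\ge2a\cosh\pi s$. This proves the norm bound. Taking $a=1/2$ also gives

$$(1-\hat X)\rho^{1/2}=\sigma\hat X\rho^{-1/2}=\sigma^{1/2}\int\frac{\sigma^{-is}\rho^{is}}{2\cosh\pi s}\,ds.$$

The last integral has norm at most $1/2$, which proves the second bound. For singular $\rho$, use $\rho+\delta$ and $\sigma+\delta/\lambda$, and take a convergent subsequence as $\delta\to0$. ∎

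Let $\omega$ and $f$ be the operators on $RO_1\cdots O_nQ_n$ that the chain produces from two inputs. The input for $\omega$ is a state. The input for $f$ is Hermitian with trace norm at most 1. A subscript $k$ denotes the marginal on $RO_1\cdots O_k$, and the subscript $*$ denotes the whole system.

Call the pair *admissible* if, for each $k\in\{0,\dots,n,*\}$, there is a Hermitian $Y_k$ on the corresponding system with

$$\omega_k\circ Y_k=f_k,\qquad\|Y_k\|\le1.$$

Define $e_k=\omega((Y_*-Y_k)^2)\le4$. The equation for $Y_k$ makes it the projection of $Y_*$ with respect to the form $\mathrm{Re}\,\omega(YZ)$. Hence

$$e_k-e_l=\omega((Y_l-Y_k)^2),\qquad k\le l.\tag{9}$$

Let $\bar e(n)$ be the supremum of $e_n$ over all chains and admissible pairs.

**Lemma 4.** For $n\ge2$, we have $\eta(n)\le C\Gamma\ln^3n\,[\bar e(n)+n^{-2}]$.

*Proof.* By data processing, we may assume that $R$ purifies $Q_0$ and consists of $O(\Gamma)$ qubits. Dephase these qubits one at a time, each in two Pauli bases. At the end $R$ is decoupled and the CMI vanishes.

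Each step replaces the current state $\rho$ by $\sigma=(\rho+g\rho g)/2$, where $g$ is a Pauli operator on $R$. Thus $\rho\le2\sigma$, and the relative entropy is $D(\rho\|\sigma)=S(\sigma)-S(\rho)$. The step therefore lowers the CMI by

$$D(\rho_*\|\sigma_*)-D(\rho_n\|\sigma_n)=\int_0^\infty[m_n(t)-m_*(t)]\,\frac{dt}t.\tag{10}$$

Here $m_k(t)$ is the minimum of $J$ for the pair $(\rho_k,\sigma_k/t)$. We used Kosaki's formula [15],

$$D(\rho_k\|\sigma_k)=\int_0^\infty\Big[\frac1{1+t}-m_k(t)\Big]\frac{dt}t.$$

The choices $X=0,1$ give $m_k(t)\le\min(1,1/t)$. Also $J(X)\ge1-2|\rho(X)|+|\rho(X)|^2/(2t)\ge1-2t$. So the ranges $t<n^{-2}$ and $t>n^2$ contribute at most $3n^{-2}$ to (10).

For the remaining $t$, put $M=\sqrt{t/2}$ if $t\le1$, and $M=\ln(2n^2)$ otherwise. By (7), $M$ bounds the norms of all the minimizers $\hat X_k$. Add a qubit to $R$ and set

$$\omega=\frac1{1+t}\begin{pmatrix}t\rho&0\\0&\sigma\end{pmatrix},\quad f=\frac{t}{2M(1+t)}\begin{pmatrix}0&\rho\\\rho&0\end{pmatrix},\quad Y_k=\frac1M\begin{pmatrix}0&\hat X_k^\dagger\\\hat X_k&0\end{pmatrix}.$$

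The equation for $\hat X_k$ shows that this pair is admissible. By (8),

$$m_n(t)-m_*(t)=\frac{(1+t)M^2}{t}\,e_n\le C\ln^2n\;\bar e(n).$$

Integrate over $n^{-2}\le t\le n^2$ and sum over the $O(\Gamma)$ steps. ∎

### B. A first bound

Fix an admissible pair and define the residual

$$r_k=f-\omega\circ Y_k=\omega\circ(Y_*-Y_k).$$

Multiplication by $Y_k$ commutes with all channels after step $k$. We can therefore form the same residual after any step $l\ge k$. Call this operator on $RO_1\cdots O_lQ_l$ by the name $r_k^{(l)}$. It satisfies

$$r_k^{(l+1)}=\mathcal N_{l+1}r_k^{(l)},\qquad\|r_k^{(k)}\|_1\le2,\qquad\mathrm{tr}_{Q_l}r_k^{(l)}=\omega_l\circ(Y_l-Y_k).$$

By (9) and Cauchy–Schwarz, the last operator has trace norm at most $\sqrt{e_k-e_l}$.

Put $p=\lceil\log_2(2n^3)\rceil$. Apply property (b) for $p$ steps, and contractivity of the trace norm afterwards. This gives

$$\|r_k^{(l)}\|_1\le2\sqrt{e_k-e_{k+p}}+n^{-3},\qquad l\ge k+p.\tag{11}$$

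Since $e_k=\mathrm{tr}\,r_k(Y_*-Y_k)$, it follows that $e_k\le4\sqrt{e_k-e_{k+p}}+2n^{-3}$.

Suppose $n\ge4$ and $e_n\ge n^{-2}$. Then $e_k-e_{k+p}\ge e_k^2/64$, so $1/e_{k+p}\ge1/e_k+1/64$. In all cases we obtain $\bar e(n)\le C\ln n/n$. By Lemma 4,

$$\eta(n)\le\frac{C\Gamma\ln^4n}{n}.\tag{12}$$

### C. Recovery errors at separated positions

We use the theorem of Fawzi and Renner [16]. For any state on $XYZ$, some channel $Y\to YZ$ recovers it from its $XY$ marginal with fidelity at least $e^{-I(X:Z|Y)/2}$. The trace-norm error is then at most $2\sqrt{I(X:Z|Y)}$.

**Lemma 5.** Suppose $\eta(m)\le\delta$, with $\delta>0$. Let $\mathcal N:Q\to OQ'$ be the composition of $m$ consecutive steps. There are channels $\mathcal C:O\to OQ'$ and $\mathcal M:Q\to OQ'$ such that $\mathcal N'=\mathcal C\,\mathrm{tr}_{Q'}\mathcal N$ satisfies

$$\|\mathcal N'-\mathcal N\|_\diamond\le2\sqrt\delta,\qquad2\mathcal N+2\delta\mathcal M-\mathcal N'\ \text{ is completely positive}.$$

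*Proof.* We use the minimax argument of [17]. Let $V,V'$ be Stinespring isometries of $\mathcal N,\mathcal N'$. On a purification of an input $\rho$, the fidelity of their outputs is

$$\max_{\|K\|\le1}\mathrm{Re}\,\mathrm{tr}\,[\rho V^\dagger(1\otimes K)V'].$$

This is convex in $\rho$, and it is concave in $\mathcal C$ because fidelity is concave. For each $\rho$, the Fawzi–Renner theorem gives a $\mathcal C$ for which it is at least $1-\delta/2$.

The minimax theorem gives one $\mathcal C$ that works for all $\rho$. A second application gives one $K$. Extend $K$ to an isometry into a larger environment and absorb it in $V'$. Then $\Xi=V'-V$ satisfies $\|\Xi\|^2\le\delta$, which proves the first claim.

For positive $Z$, with any ancilla,

$$V'ZV'^\dagger\le2VZV^\dagger+2\,\Xi Z\Xi^\dagger.$$

After tracing out the environment, $Z\mapsto\Xi Z\Xi^\dagger/\delta$ is completely positive and does not increase the trace. Complete it to a channel $\mathcal M$. ∎

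Now take $b$ consecutive *blocks*, each made of three segments of $m$ steps. Let $\omega$ be an output state of the chain. Let $\tau_j$ be the output for the same input when the middle segment of block $j$ is replaced by its channel $\mathcal M$.

The next lemma is a Bessel inequality. It says that a state supported where $\omega$ has little weight cannot resemble many of the $\tau_j$.

**Lemma 6.** Suppose $\eta(m)\le\delta\le b^{-6}$. For every projector $\Pi$ and every state $\zeta$ supported in it,

$$\sum_{j=1}^bF(\zeta,\tau_j)^2\le C\,[1+b^2\omega(\Pi)].$$

*Proof.* The states $\tau_i$ and $\omega$ have the same marginal on every block $j\ne i$. For $j<i$ this is immediate, and for $j>i$ it follows from property (a).

Next, one channel $\mathcal R_j$ recovers both $\omega$ and $\tau_j$ from their marginals on block $j$, with trace-norm error at most $4\sqrt\delta$. To construct it, note that the two chains agree through the first segment of the block. At that point, the CMI between the memory and everything before the block, including $R$, is at most $\delta$ given that segment. The Fawzi–Renner theorem recovers these earlier systems from the first segment. This recovery commutes with the later channels of either chain. To recover the later systems, apply the channel $\mathcal C$ of the third segment and then the remaining steps.

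Apply Lemma 3 to $\rho=\tau_j$ and $\sigma=b\omega+\tau_j/b$. Its minimizer satisfies $\|\hat X\|\le\sqrt b/2$ and $J(\hat X)\le J(0)=1$. Let $X_j=\mathcal R_j^*(\hat X)$, where $\mathcal R_j^*$ is the adjoint channel. This operator acts on block $j$ only. The Kadison–Schwarz inequality gives

$$J(X_j)\le J(\hat X)+Cb^2\sqrt\delta\le J(\hat X)+C/b.$$

Together with (8), this yields

$$\omega(X_jX_j^\dagger)\le C/b,\qquad\tau_j(|X_j|^2)\le C,\qquad\tau_j(|X_j-\hat X|^2)\le C/b.$$

The last bound and (7) imply

$$\|\Pi(1-X_j)\tau_j^{1/2}\|_2^2\le C\,[b\,\omega(\Pi)+1/b].\tag{13}$$

Choose unitaries $V_j$ with $F(\zeta,\tau_j)=\mathrm{tr}\,\zeta^{1/2}\tau_j^{1/2}V_j$. Put $v_j=X_j\tau_j^{1/2}V_j$, so that $\|v_j\|_2^2\le C$. For $i\ne j$, the operators $X_i^\dagger$ and $X_j$ commute. Hence

$$|\mathrm{tr}\,v_i^\dagger v_j|\le\sqrt{\tau_i(X_jX_j^\dagger)\,\tau_j(X_iX_i^\dagger)}=\sqrt{\omega(X_jX_j^\dagger)\,\omega(X_iX_i^\dagger)}\le C/b.$$

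The Gram matrix of the $v_j$ therefore has norm at most $C$, and so $\sum_j|\mathrm{tr}\,\zeta^{1/2}v_j|^2\le C$. Finally,

$$F(\zeta,\tau_j)\le|\mathrm{tr}\,\zeta^{1/2}v_j|+\|\Pi(1-X_j)\tau_j^{1/2}\|_2.$$

Square, sum over $j$, and use (13). ∎

### D. Passing to a longer scale

**Lemma 7.** Suppose $\eta(m)\le\delta\le b^{-6}$, $m\ge bp$ and $n\ge C_0bm\ln^2n$, where $C_0$ is a large constant. Then

$$\bar e(n)\le n^{-2}+C\delta\ln n/b^2.$$

*Proof.* Fix an admissible pair with $e_n\ge n^{-2}$. Let $\kappa=c_0/\ln n$, where $c_0$ is a small constant chosen at the end.

*Choice of a stretch.* The chain contains at least $C\kappa^{-1}\ln n$ disjoint stretches of $3bm$ steps, provided $C_0$ is large enough. If $e_k$ fell by a factor $1-\kappa$ on each of them, we would have $e_n<n^{-2}$. So there is a stretch, starting at $k_0$, on which it falls by at most $\kappa E$, where $E=e_{k_0}\ge e_n$. Divide this stretch into $b$ blocks as above.

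*Choice of a subspace.* Put $G=Y_*-Y_{k_0}$. Then $\|G\|\le2$ and $\omega(G^2)=E$. Eigenvalues of modulus at most $1/(2n)$ contribute at most $E/4$. The others lie in $O(\ln n)$ intervals $\pm(g,2g]$ with $g\le1$. One of these intervals has a spectral projector $\Pi$ with

$$g^2u\ge cE/\ln n,\qquad u=\omega(\Pi).\tag{14}$$

Set $\zeta=\Pi\omega\Pi/u$.

*Choice of a block.* Let $\Delta_j$ be the fall of $e_k$ across block $j$. By Lemma 6 and Markov's inequality, some block satisfies both

$$\Delta_j\le3\kappa E/b,\qquad F(\zeta,\tau_j)^2\le\Phi^2:=C(1/b+bu).\tag{15}$$

*Choice of a test.* Let $P\le\Pi$ project onto the positive part of $\zeta-\lambda\Pi\tau_j\Pi$, where $\lambda=(16\Phi)^{-2}$. The Powers–Størmer inequality gives $\zeta(1-P)+\lambda\tau_j(P)\le\sqrt\lambda\,\Phi$. Thus

$$\zeta(1-P)\le\tfrac1{16},\qquad\tau_j(P)\le16\Phi^2,\qquad\omega(P)\le u.\tag{16}$$

We now estimate $\mathrm{tr}\,r_{k_0}P$ from both sides.

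*Lower bound.* We have $\mathrm{tr}\,r_{k_0}P=u\,\mathrm{Re}\,\zeta(GP)$. Also $|\zeta(G)|\ge g$, while Cauchy–Schwarz and (16) give $|\zeta(G(1-P))|\le g/2$. By (14),

$$|\mathrm{tr}\,r_{k_0}P|\ge gu/2\ge c\sqrt{uE/\ln n}.\tag{17}$$

*Upper bound.* The first segment of block $j$ contains $b$ disjoint runs of $p$ steps. Choose one, from $k$ to $k+p$, with $e_k-e_{k+p}\le\Delta_j/b$. By (9),

$$|\mathrm{tr}\,(r_{k_0}-r_k)P|\le\sqrt{\kappa Eu}.\tag{18}$$

Let $l$ be the last step of the middle segment. Let $\mathcal D$ be the channel $\mathcal C$ of that segment, followed by all steps after $l$. Put $\tilde r=\mathcal D(\omega_l\circ(Y_l-Y_k))$. Lemma 5 and (11) give

$$\|r_k-\tilde r\|_1\le2\sqrt\delta\,\|r_k^{(l-m)}\|_1\le C\sqrt{\delta\kappa E}/b.\tag{19}$$

The term $n^{-3}$ in (11) is absorbed here because $E\ge n^{-2}$ and $n\ge b/\kappa$.

Lemma 5 also gives $\mathcal D\omega_l\le2\omega+2\delta\tau_j$. By Cauchy–Schwarz and Kadison–Schwarz,

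$$|\mathrm{tr}\,\tilde rP|^2\le\Delta_j\,\omega\big((\mathcal D^*P)^2\big)\le\Delta_j\,[2\omega(P)+2\delta\tau_j(P)]\le C\kappa E\,(u+\delta/b^2).\tag{20}$$

The last step uses (15) and (16).

Combining (17)–(20), we find

$$c\sqrt{u/\ln n}\le C\sqrt\kappa\,\big(\sqrt u+\sqrt\delta/b\big).$$

These constants do not depend on $c_0$. Choosing $c_0$ small gives $u\le\delta/b^2$. Then (14) gives $e_n\le E\le C\delta\ln n/b^2$. ∎

*Proof of Theorem 3.* Fix $N\ge16$ and put $\Theta=C\Gamma\ln^4N$, with $C$ large. For $\Theta^{24}<n\le N$, choose

$$b=\lfloor n^{1/8}\rfloor,\qquad m=\lfloor n/(\Theta b)\rfloor.$$

Then $n^{7/8}/(2\Theta)\le m\le n^{7/8}$. By (12), $\eta(m)\le\Theta/m\le b^{-6}$. The other conditions of Lemma 7 also hold. Lemmas 4 and 7 give

$$\eta(n)\le\Theta\,[\eta(m)/b^2+n^{-2}].$$

Put $v(n)=1+n^2\eta(n)$. Since $n\le2\Theta bm$, we get $v(n)\le4\Theta^3v(m)$. After $O(\ln\ln N)$ repetitions the length is at most $\Theta^{24}$, where (12) gives $v\le2\Theta^{25}$. Hence $v(N)\le\Theta^{O(\ln\ln N)}$. ∎

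## V. EE of the two-dimensional states

### A. The error bound

Put $A'=A\setminus T^+$ and $B'=B\setminus T^-$. Up to negligible errors, purity and clustering give

$$S(T^+)=S(A')+S(B),\quad S(T^-)=S(A)+S(B'),\quad S(T^+T^-)=S(A')+S(B').$$

Thus $S_A=\frac12I(T^+:T^-)$ up to a negligible error.

Let $T$ be any of the strips $T^+$, $T^-$ and $T^+T^-$, with patches $T_k$. Define $\hat S(T)=\sum_k[S(T_{k-1}T_k)-S(T_{k-1})]$. Then (5) reads $S_\ell=\frac12[\hat S(T^+)+\hat S(T^-)-\hat S(T^+T^-)]$. The chain rule gives

$$\hat S(T)-S(T)=\sum_kI(T_{<k}:T_{k+1}|T_k).\tag{21}$$

To bound these terms, we express $\rho_T$ through a chain.

*Separating the strip.* By Lemma 2, $U=(U_T\otimes U_{T^c})U'$, where every box of $U'$ crosses an edge of $T$. After truncation, $U'$ acts within the $w$-neighborhood of $T$. This neighborhood has at most $6w$ rows.

*Dividing it into cells.* Cut the neighborhood into cells of $2w$ columns, and apply Lemma 2 to $U'$ in the other order. After another truncation, the state produced by $U'$ becomes

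$$\Big(\prod_jK_j\Big)\bigotimes_j|\phi_j\rangle.$$

Here $\phi_j$ is a state of cell $j$. The gate $K_j$ acts on the right half of cell $j-1$ and the left half of cell $j$.

Every box contributing to $K_j$ crosses both a given cell boundary and an edge of $T$. There are $O(r^2)$ such boxes of radius $r$. Therefore

$$\|K_j-1\|\le C\gamma\sum_rr^2e^{-cr^{2/3}}\le\tfrac18$$

for $\gamma\le\gamma_0$. This inequality fixes $\gamma_0$, independently of $L$.

*The chain.* Let $Q_j$ be the right half of cell $j$. The channel $\mathcal N_j$ appends $\phi_j$ and applies $K_j$. Among the sites of $K_j$, it outputs those in $T$ and discards the others. Missing halves at the ends are trivial systems. We have $\Gamma=O(w^2)$.

Property (a) holds because $K_j$ does not act on $Q_j$. For (b), let $\mathcal N_j^0$ be the same channel with $K_j=1$. It tensors a marginal of $Z$ with a fixed state, so $\|\mathcal N^0_jZ\|_1=\|\mathrm{tr}_{Q_j}\mathcal N_j^0Z\|_1$. Since $\|\mathcal N_j-\mathcal N_j^0\|_\diamond\le1/4$, property (b) follows.

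*Restoring $U_T$.* Let $\tilde\rho$ be the output of this chain. Then $\rho_T=U_T\tilde\rho U_T^\dagger$ up to a negligible error. By Lemma 2 and truncation, we may replace $U_T$ by a two-layer circuit whose gates span at most $2w$ columns.

A full patch $T_k$ contains a run $O$ of $n\ge\ell/(4w)$ consecutive outputs that stays more than $4w$ columns from the other patches. Let $X$ and $Y$ be the parts of $T$ to the left and right of $O$. Collect the gates in the past light cones of $T_{<k}$ and $T_{>k}$. This writes the circuit as $U_{\rm mid}(U_X\otimes U_Y)$, where $U_{\rm mid}$ acts inside $T_k$.

Unitary invariance and strong subadditivity now give, up to a negligible error,

$$I(T_{<k}:T_{>k}|T_k)_{\rho}\le I(X:Y|O)_{\tilde\rho}\le\eta(n)\le e^{C(\ln\ln L)^2}/\ell^2.$$

The middle inequality is data processing, since $Y$ is generated from the memory after $O$. The last is Theorem 3. There are at most $L/\ell$ terms in (21), which proves (6). ∎

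### B. The running time

Choose $\ell=(L/\varepsilon)^{1/3}L^{o(1)}$ so that (6) is at most $\varepsilon/2$. Step 2 involves at most $L$ regions of $O(\ell w)$ sites. Evaluating the local terms of (4), integrating the flow and diagonalizing, all to inverse-polynomial precision, takes time $\mathrm{poly}(L)\,e^{O(\ell w)}$. With Lemma 1, this proves Theorem 2 except at small $h$.

At small $h$, every spin of $\psi_\uparrow$ has $\langle\sigma^z\rangle\ge1-Ch\ge1/2$. In each of $A$ and $B$, select at least $cL/w$ spins at mutual distances greater than $2w$. By clustering and Hoeffding's inequality, both selected sets have a strict majority up, except with negligible probability. In $\psi_\downarrow$ both have a strict majority down.

The two branches thus have orthogonal supports on both $A$ and $B$, up to negligible errors. They have equal EE, so $S_A=\ln2+S_A(\psi_\uparrow)$ up to a negligible error. This completes Theorem 2. ∎

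### C. Optimality of the power 3

We use a Gaussian state with a vanishing mode occupation. Algebraic CMI from a nonanalytic Gaussian entropy was exhibited by Newsom and Levin [10]. The following calculation places that mechanism inside our class of states.

Number the sites of the two rows next to the cut along a zigzag path alternating between $A$ and $B$. For small $z>0$, take

$$\psi\propto e^{zK}|0\rangle,\qquad K=\sum_i\sigma_i^+\sigma_{i+1}^+,\qquad\sigma^+=|1\rangle\langle0|.$$

This state is annihilated by $\sum_ic_i^\dagger c_i$, where $c_i=e^{zK}\sigma_i^-e^{-zK}$ and the sum runs over all sites. That Hamiltonian has the form (3) with $\gamma=O(z)$, so Lemma 1 applies.

The amplitudes of $\psi$ count matchings on a path. They are the minors of the bidiagonal matrix $M=z(1+\text{shift})$. Hence $\rho_A$ is a Jordan–Wigner Gaussian state with correlation matrix $\mathsf C=MM^T(1+MM^T)^{-1}$. At distance at least $\ell$ from the ends, $\mathsf C$ is Toeplitz up to negligible errors. Its symbol is $g/(1+g)$, where $g(\theta)=z^2(2+2\cos\theta)$.

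Use the identity

$$-x\ln x=\int_0^\infty[\ln(1+x/t)-x\ln(1+1/t)]\,dt.$$

For three consecutive interior patches, it expresses the CMI as

$$\int_0^\infty[\iota(\mathsf C+t)+\iota(1-\mathsf C+t)]\,dt,\qquad\iota=\ln\frac{d_{2\ell}^2}{d_\ell d_{3\ell}}.$$

Here $d_n$ is the $n\times n$ Toeplitz determinant of the argument. Both terms are nonnegative by the Hadamard–Fischer inequality.

The symbol of $\mathsf C+t$ is proportional to $|1+ae^{i\theta}|^2/|1+\beta e^{i\theta}|^2$, where $0<a,\beta<1$ and

$$a+a^{-1}=2+\frac{t}{(1+t)z^2},\qquad\beta+\beta^{-1}=2+z^{-2}.$$

The proportionality factor cancels in $\iota$. Without it, the Toeplitz matrix is

$$\mathsf B\mathsf B^T+\frac{(a-\beta)^2}{1-\beta^2}\,vv^T,\qquad v_j=(-\beta)^{j-1},$$

where $\mathsf B$ is lower triangular Toeplitz with generating function $(1+ax)/(1+\beta x)$. Since $(\mathsf B^{-1}v)_j=(-a)^{j-1}$,

$$d_n=1+\frac{(a-\beta)^2}{1-\beta^2}\,\frac{1-a^{2n}}{1-a^2}.$$

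Set $t=z^2x^2/\ell^2$ and $y=e^{-2x}$. As $\ell\to\infty$,

$$\iota(\mathsf C+t)\longrightarrow\ln\frac{(1+y)^2}{1+y+y^2}>0.$$

By Fatou's lemma, the CMI is at least $cz^2/\ell^2$ for large $\ell$.

For $\ell\le L/10$, the sum (21) for $T^+$ is therefore at least $cz^2L/\ell^3$. For $T^-$ it is nonnegative. The strip $T^+T^-$ is pure, so there $I(T_{<k}:T_{>k}|T_k)=I(T_{<k}:T_{>k})$, which is negligible by clustering. This proves the converse in Theorem 1. ∎

### D. Comparison with the sampled-matrix method

The rank barrier described in Section I does occur in our regime. Fix $h\ge h_0$. By symmetry $\langle\sigma^z_i\rangle=0$. By Griffiths' inequality, each bond has $\langle\sigma^z_i\sigma^z_j\rangle\ge(1+4h^2)^{-1/2}$, the value for an isolated pair.

Measure bonds across the cut that are more than $2w$ apart. Clustering and data processing give $2S_A=I(A:B)\ge c_hL/w$. For any fixed accuracy, the method of [3] therefore needs at least $\exp(c_hL/\ln^2L)$ configurations, even with the exact wave function. The patch method takes time $\exp(L^{1/3+o(1)})$.

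## VI. Conclusion and discussion

The von Neumann EE of a weakly coupled two-dimensional state can be computed with controlled error in far less time than it takes to list the relevant Schmidt values. The result covers real RBM states with small decaying weights, and the exact TFIM ground state deep in either phase. Theorem 1 also applies directly to a product state evolved by a finite-range Hamiltonian for a sufficiently short, size-independent time.

The result is asymptotic, and we report no numerical tests. We have not evaluated the thresholds $h_0$ and $\gamma_1$, and the proof does not reach the critical region. The lower bound concerns formula (5) over the class of weak states. It does not exclude a faster algorithm, or faster convergence for the TFIM itself.

Smallness of the coupling enters the error bound only through property (b). Proving a comparable inequality at every noncritical field is the main step toward extending the method across both phases.

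## References

[1] M. B. Hastings, I. González, A. B. Kallin and R. G. Melko, Phys. Rev. Lett. **104** (2010) 157201.

[2] G. Carleo and M. Troyer, Science **355** (2017) 602.

[3] H.-Q. Shi, X.-Y. Sun and D.-F. Zeng, "Neural-network quantum state of transverse-field Ising model", arXiv:1905.11066.

[4] A. Bohrdt, "Neural quantum states for strongly correlated systems", arXiv:2612.05679.

[5] A. B. Kallin, K. Hyatt, R. R. P. Singh and R. G. Melko, Phys. Rev. Lett. **110** (2013) 135702.

[6] S. Bravyi, D. DiVincenzo and D. Loss, Commun. Math. Phys. **284** (2008) 481.

[7] D. Poulin and M. B. Hastings, Phys. Rev. Lett. **106** (2011) 080403.

[8] C.-F. Chen, K. Kato and F. G. S. L. Brandão, "Matrix product density operators: when do they have a local parent Hamiltonian?", arXiv:2010.14682.

[9] C. Hirche, I. George, T. Nuradha and M. M. Wilde, "Conditional contraction coefficients and their applications to quantum networks", arXiv:2608.27171.

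[10] D. C. Newsom and M. Levin, "An instability of the quantum Markov length", arXiv:2610.12929.

[11] S. Bravyi, M. B. Hastings and S. Michalakis, J. Math. Phys. **51** (2010) 093512, arXiv:1001.0344.

[12] S. Bachmann, S. Michalakis, B. Nachtergaele and R. Sims, Commun. Math. Phys. **309** (2012) 835, arXiv:1102.0842. See also M. B. Hastings and X.-G. Wen, Phys. Rev. B **72** (2005) 045141.

[13] B. Nachtergaele, R. Sims and A. Young, J. Math. Phys. **60** (2019) 061101.

[14] T. J. Osborne, Phys. Rev. Lett. **97** (2006) 157202.

[15] H. Kosaki, J. Operator Theory **16** (1986) 335.

[16] O. Fawzi and R. Renner, Commun. Math. Phys. **340** (2015) 575.

[17] D. Kretschmann, D. Schlingemann and R. F. Werner, IEEE Trans. Inf. Theory **54** (2008) 1708; C. Bény and O. Oreshkov, Phys. Rev. Lett. **104** (2010) 120501.
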